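\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{The asymptotic size of clique packings in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic size of the largest family of edge-disjoint near-maximal cliques in the dense random graph $G(n,p)$. If the expected number of $k$-cliques is $n^\gamma$, with $\gamma$ bounded away from $2$ from above, it is $(4+o(1))(\gamma-2)pn^2\log n/k^4$. Griffiths and Mattos determined the order of magnitude, and conjectured a lower bound of half this value. For constant $p\le1/2$ we also find the asymptotics for all smaller $k\ge\log_{1/p}n$. The lower bounds come from showing that a randomly planted packing is almost undetectable, and the upper bounds from a new count of packings in the complete graph.
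\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-clique packing} of a graph $G$ is a family of edge-disjoint $k$-cliques, and $\nu_k(G)$ denotes the largest size of such a family. We study $\nu_k(G(n,p))$ for constant $p\in(0,1)$. For fixed $k$, the work of Frankl and R\"odl~\cite{FR} gives a \emph{nearly perfect} packing, one which covers all but $o(n^2)$ edges. The problem changes character when $k$ has order $\log n$.

Following~\cite{GM}, define $\gamma$ by writing the expected number of $k$-cliques as
\[
\binom nk p^{\binom k2}\,=\,n^\gamma ,
\]
and let $k_0\sim2\log_{1/p}n$ be the least $k$ for which this is below $1$. If $k=k_0-C$ with $C$ constant, then $C-1+o(1)\le\gamma\le C+o(1)$, see~\cite[Lemma A.1]{GM}.

For $k=k_0-4$, Bollob\'as~\cite{B} proved the bound $\nu_k=\Omega(n^2/k^4)$ in his work on the chromatic number. Alon and Spencer~\cite{AS} conjectured that the true order is $n^2/k^2$, but Acan and Kahn~\cite{AK} showed that it is $O(n^2/k^3)$. Griffiths and Mattos~\cite{GM} then settled the order of magnitude. For $k=k_0-C$ with $C\ge4$, they proved that with high probability
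\[
\frac{\min\{\gamma-2,1\}}{40}\cdot\frac{pn^2\log n}{k^4}\,\le\,\nu_k(G(n,p))\,\le\,\frac{(4+o(1))(\gamma-2)}{1-p}\cdot\frac{pn^2\log n}{k^4}.
\]
They asked for the asymptotic value, and conjectured that the first constant may be raised to $2(\gamma-2-o(1))$, see~\cite[Conjecture 1.4]{GM}. Our main result answers the question. It implies the conjecture, with a factor of two to spare.

\begin{theorem}\label{thm:C}
Let $p\in(0,1)$ and $C\in\mathbb N_{\ge4}$ be constants and let $k=k_0-C$. Then, with high probability,
\[
\nu_k(G(n,p))\,=\,(4+o(1))\,\frac{(\gamma-2)pn^2\log n}{k^4}.
\]
The same holds for every $k=(1-o(1))k_0$ such that $(\gamma-2)\log n\gg\log\log n$.
\end{theorem}

The second statement covers the case $C=3$ of the conjecture, which is vacuous when $\gamma\to2$. Theorem~\ref{thm:C} is part of a formula which remains valid far below $k_0$. Let
\[
\phi(x)\,:=\,-\frac1x\int_0^x\log(1-y)\,dy\,=\,\sum_{i\ge1}\frac{x^i}{i(i+1)} .
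\]
This function is convex and increases from $0$ to $1$ on $[0,1]$. Define $x_*\in[0,1]$ by
\[
\phi(x_*)\,=\,\min\Big\{1,\ (\gamma-2)\log n\Big/\binom k2\Big\}.
\]

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$ be constant. Suppose that $k\ge\log_{1/p}n$ if $p\le1/2$, that $k\ge\frac32\log_{1/p}n$ if $p>1/2$, and that $(\gamma-2)\log n\gg\log\log n$. Then, with high probability,
\[
\nu_k(G(n,p))\,=\,(1+o(1))\,x_*\,p\binom n2\Big/\binom k2 .
\]
\end{theorem}

Thus $x_*$ is the proportion of the edges which can be covered. For $p<1/e$, the theorem locates the point at which nearly perfect packings cease to exist, namely $k=(2+o(1))\log n/\log(e/p)$.

Two parts of the range studied in~\cite{GM} are not settled here. We do not treat $p\to0$. For $p>1/2$ and $\log_{1/p}n\le k<\frac32\log_{1/p}n$, Proposition~\ref{prop:far} gives the order $\nu_k=\Theta(n^2/k^2)$, but not always the constant.

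\subsection{Intuition for the lower bounds}

Imagine removing cliques one at a time, and suppose that the remaining graph always looks random. Once a proportion $y$ of the edges has gone, about $n^\gamma(1-y)^{\binom k2}$ cliques are left. Multiplying these numbers and dividing by $t!$, we expect roughly
\[
\Big(n^\gamma e^{-\binom k2\phi(x)}/t\Big)^t
\]
packings of $t$ cliques covering a proportion $x$ of the edges. Since $t=n^{2+o(1)}$, this is large when $x<x_*$. A greedy process should stop when the \emph{last} factor falls to about $n^2$, which is the value conjectured in~\cite{GM}. The first moment only requires the \emph{geometric mean} of the factors to exceed $n^2$. For small $x$ this gains a factor of two, as it does for independent sets in random graphs.

We therefore do not analyse the removal process. Instead we plant a random packing, add random edges, and show that the result has small relative entropy with respect to $G(n,p)$. The two graphs can then be coupled so that almost all planted cliques survive.

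\subsection{A discussion about upper bounds}

Let $\zeta$ be the probability that $t$ independent uniform $k$-cliques of $K_n$ are edge-disjoint. Acan and Kahn suggested that $\log(1/\zeta)\sim t^2k^4/4n^2$ for $t\ll n^2/k^2$, and proved the corresponding upper bound on $\zeta$ for $1\ll t\ll n^2/k^3$. Griffiths and Mattos observed that extending this to $t=\Theta(n^2/k^3)$ would remove the factor $1-p$ from their upper bound. We prove the following.

\begin{theorem}\label{thm:count}
Suppose that $q:=t\binom k2/\binom n2<1$ and $\delta:=k^2n^{-1}(1-q)^{-k}\le1/30$. Then the number of sequences of $t$ edge-disjoint $k$-cliques in $K_n$ is at most
\[
\Big(\frac{en}{k}\Big)^{kt}\exp\Big(3\delta kt-t\binom k2\phi(q)\Big).
\]
\end{theorem}

If also $\delta\le1/k$, this gives $\zeta\le\exp(-t\binom k2\phi(q)+O(t\log k))$, which is the predicted upper bound whenever $t\gg n^2\log k/k^4$.

\subsection{Background on the methods}

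Several ideas below are borrowed. Comparing a planted model with the original one is standard for random constraint satisfaction problems~\cite{AC}; for planted subgraphs see~\cite{MNSSZ}. Discarding extra edges to keep a greedy process regular is a standard device, used for cliques of logarithmic size by Guo, Patton and Warnke~\cite{GPW}. Section~\ref{sec:near} obtains a spread measure by conditioning on a maximal over-represented set, as in~\cite{ALWZ,KZ}. It also boosts a weak second moment bound by concentration, as Frieze~\cite{Fri} did for independent sets. The trade-off between observed and revealed information in Section~\ref{sec:far} is inspired by area theorems in coding theory~\cite{MMU}, and one step is the pinning argument of Montanari~\cite{Mo}. The upper bound uses the observation of Acan and Kahn that the cliques through a vertex form a matching in a nearly disjoint hypergraph. We count these matchings with a weighted form of the Kleitman--Winston method~\cite{KW}.

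\subsection*{Plan of the article}
Section~\ref{sec:over} reduces the main theorems to three propositions, and Section~\ref{sec:planted} constructs the planted model. We prove the lower bound for bounded $\gamma$ in Section~\ref{sec:near}, and for $\gamma\to\infty$ in Section~\ref{sec:far}. The upper bounds are proved in Section~\ref{sec:upper}.

\section{Overview of the proof}\label{sec:over}

From now on $p$, $c$ and $\eps$ are positive constants, on which implicit constants may depend, and $k=\Theta(\log n)$. We write
\[
M:=\binom n2,\qquad r:=\binom k2,\qquad D:=(\gamma-2)\log n .
\]
We shall need the following condition on the proportion $x$ of covered edges:
\begin{equation}\label{eq:dense}
(1-xp)^k\,\ge\,n^{-1+c}.
\end{equation}
It says that $k$ vertices should still have many common neighbours after the packing is deleted from $K_n$.

\begin{prop}\label{prop:near}
If $k\sim2\log_{1/p}n$ and $\log k\ll D=O(k)$, then with high probability $\nu_k(G(n,p))\ge(4-o(1))pn^2D/k^4$.
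\end{prop}

\begin{prop}\label{prop:far}
Suppose that $x\le1-\eps$ satisfies~\eqref{eq:dense}, that $kx\to\infty$, that $\phi(x)\le\log(1/p)$ and that $r\phi(x)\le(1-\eps)D$. Then with high probability $\nu_k(G(n,p))\ge(1-o(1))xpM/r$.
\end{prop}

\begin{prop}\label{prop:upper}
Suppose that $D\gg\log k$, that $x<1$ satisfies~\eqref{eq:dense} and that $r\phi(x)\ge(1+\eps)D$. Then with high probability $\nu_k(G(n,p))\le(1+o(1))xpM/r$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:C} and~\ref{thm:main}, assuming the propositions]
As $D\le(k-2)\log n-r\log(1/p)$, we have
\begin{equation}\label{eq:xstar}
\log(1/p)+\phi(x_*)\,\le\,(2\log n)/k .
\end{equation}
Hence $k=\Theta(\log n)$ and $\phi(x_*)\le\log(1/p)$. We claim that, for some $c>0$,
\begin{equation}\label{eq:margin}
-2\log(1-x_*p)\,\le\,(1-2c)\big(\log(1/p)+\phi(x_*)\big).
\end{equation}
The power series of $\phi(x)+2\log(1-x/2)$ begins $-x/2-x^2/12$, and its other coefficients are non-negative. Since $\log2>7/12$, this proves~\eqref{eq:margin} for $p\le1/2$. If $p>1/2$, then~\eqref{eq:xstar} gives $x_*/2\le\phi(x_*)\le\frac13\log(1/p)$. It follows that
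\[
x_*p\,\le\,p^{2/3}x_*e^{-x_*/2}\,\le\,p^{2/3}(1-e^{-x_*})\,\le\,1-\exp(-p^{2/3}x_*).
\]
The left side of~\eqref{eq:margin} is then at most $2p^{2/3}x_*\le p^{2/3}(\log(1/p)+\phi(x_*))$, as claimed.

By~\eqref{eq:xstar} and~\eqref{eq:margin}, condition~\eqref{eq:dense} holds for all $x\le(1+\eps)x_*$ if $\eps$ is small. The upper bound in Theorem~\ref{thm:main} is trivial if $(1+\eps)x_*\ge1$. Otherwise it follows from Proposition~\ref{prop:upper} with $x=(1+\eps)x_*$, as $\phi$ is convex.

For the lower bound we may pass to a subsequence on which $D/k$ is bounded or tends to infinity. In the second case we apply Proposition~\ref{prop:far} with $x=(1-\eps)x_*$. Now note that
\[
D=k\log n-\tfrac12k^2\log(1/p)+O(k\log k),
\]
so $D=o(k^2)$ if and only if $k\sim k_0$. When this holds, $x_*\sim2D/r$, and hence $x_*pM/r\sim4pn^2D/k^4$. So Proposition~\ref{prop:near} covers the first case, and Theorem~\ref{thm:C} follows from Theorem~\ref{thm:main}.
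\end{proof}

\subsection{The method of proof and concentration inequalities}

We write $H$ for Shannon entropy, with natural logarithms, and $\KL(G)$ for the relative entropy of a random graph $G$ with respect to $G(n,p)$. We use the chain rule freely. We also use Gibbs' inequality: $H(X\mid Y)\le\E\log(1/\mu_Y(X))$ for any probability distributions $\mu_y$.

Marton's inequality~\cite{Ma} states that $G$ and $G(n,p)$ may be coupled so that they differ in at most $\sqrt{M\,\KL(G)/2}$ pairs in expectation. Changing one pair changes $\nu_k$ by at most $1$, so Markov's inequality gives the following.

\begin{lemma}\label{lem:marton}
Let $t\ge n^2/k^4$. If $\KL(G)=o(t/k^4)$ and $\nu_k(G)\ge t$ with high probability, then $\nu_k(G(n,p))\ge(1-o(1))t$ with high probability.
\end{lemma}

\begin{lemma}[Talagrand's inequality, {\cite[Theorem 7.7.1]{AS}}]\label{lem:tal}
Let $X$ be a function of independent variables, each of which affects it by at most $1$. Suppose that $X\ge b$ can always be certified by the values of at most $Lb$ variables. Then $\Pr(X\le b-a)\Pr(X\ge b)\le\exp(-a^2/4Lb)$ for all $a>0$.
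\end{lemma}

\begin{lemma}[Freedman's inequality~\cite{Fre}]
If a martingale has increments bounded by $L$ and total conditional variance at most $V$, then the probability that it ever deviates by $a$ from its initial value is at most $2\exp(-a^2/(2V+2La))$.
\end{lemma}

\section{The planted model}\label{sec:planted}

We build a random packing of $t\ge n^2/k^4$ cliques, called \emph{blocks}, inside a set $\cE$ of pairs. There are two versions.
\begin{itemize}
\item In the \emph{uniform} version, $\cE$ is the set of all pairs. The vertex set forms a single \emph{batch}, and the only \emph{route} is this batch repeated $k$ times. Put $n_0:=\binom nk^{1/k}$.
\item In the \emph{layered} version, put $R:=k^{30}$, $w:=\lfloor n/kR\rfloor$ and $n_0:=wR$. Take disjoint \emph{layers} $V_1,\dots,V_k$, each made of $R$ batches of size $w$, and order the batches layer by layer. Here $\cE$ is the set of pairs which meet two layers, and a route consists of one batch from each layer.
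\end{itemize}
In both versions there are $n_0^k$ possible blocks. Set $\rho:=r/|\cE|$ and $q:=t\rho$, and assume that $q\le(1-c)p$ and $(1-q)^k\ge n^{-1+c}$. Define
\[
\xi:=n^{-c/3},\qquad h_b:=1-(1+4k\xi)b\rho,\qquad\lambda_b:=1-h_b/h_{b-1}=(1+4k\xi)\rho/h_{b-1}.
\]

Initially all pairs of $\cE$ are \emph{live}. Step $b\in[t]$ has two independent parts.
\begin{enumerate}[(a)]
\item Choose a uniformly random route. For $i=1,\dots,k$, choose $v_i$ uniformly among the vertices in the $i$th batch of the route which are joined to $v_1,\dots,v_{i-1}$ by live pairs. Stop early if there is no such vertex. The chosen vertices form the block $K_b$, and its pairs are \emph{used}.
\item Let $\eta_b(e)$ be the probability, given the earlier steps, that $e$ is used in (a). For each batch $W$ independently, \emph{waste} at most one live pair whose later end is in $W$, choosing $e$ with probability $\lambda_b-\eta_b(e)$. Skip $W$ if these numbers are not non-negative with sum at most $1$.
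\end{enumerate}
Used and wasted pairs cease to be live. The \emph{planted graph} $G$ contains all used pairs. It also contains, independently, each pair which is still live at the end with probability $p':=(p-q)/(1-q)$, and each pair outside $\cE$ with probability $p$. We write $P:=(K_1,\dots,K_t)$.

In the layered version, the process on an initial segment of the batches is not influenced by later batches, or by the choices of routes in later layers. We use this repeatedly.

\subsection{Tracking the live pairs}

Call time $b$ \emph{good} if the following holds for every batch $W$ and every set $J$ of at most $k$ vertices (outside the layer of $W$, in the layered version): exactly $(1\pm\xi)|W|h_b^{|J|}$ vertices of $W$ are joined to all of $J$ by live pairs.

Suppose that time $b-1$ is good. Given the route, every live $k$-tuple along it is chosen with probability $(1\pm\xi)^{-k}|W|^{-k}h_{b-1}^{-r}$. We may count the tuples through a given set by adding vertices one at a time. Hence every $i$-set $A$ whose pairs are all live satisfies
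\begin{equation}\label{eq:onestep}
\Pr(A\subseteq K_b\mid\text{earlier steps})\,=\,(1\pm3k\xi)\,\theta_i\,h_{b-1}^{-\binom i2}.
\end{equation}
Here $\theta_i=n_0^{-i}$ in the layered version, and $\theta_i=\binom ki i!/n^i\le\binom kin_0^{-i}$ in the uniform version. In particular $\eta_b(e)=(1\pm4k\xi)\rho/h_{b-1}$, so no batch is skipped in (b). Each live pair therefore dies with probability $\lambda_b-O(\lambda_b^2)$, and two given pairs die together with probability at most $n^{-3+o(1)}$.

\begin{lemma}\label{lem:good}
With probability $1-\exp(-n^{\Omega(1)})$, all times are good.
\end{lemma}

\begin{proof}
Fix $W$ and $J$, let $Y_b$ be the number of vertices in question, and stop at the first bad time. By the remarks above, the conditional expectation of $Y_b$ is $Y_{b-1}((1-\lambda_b)^{|J|}\pm n^{-3+o(1)})$. Also $0\le Y_{b-1}-Y_b\le n^{o(1)}$, and $|W|h_t^k\ge n^{c-o(1)}$. So $Y_b/(|W|h_b^{|J|})$ has total drift at most $n^{-1+o(1)}$, and its increments and total conditional variance are at most $n^{-c+o(1)}$. By Freedman's inequality it leaves $1\pm\xi$ with probability at most $\exp(-n^{c/3-o(1)})$. A union bound over $W$ and $J$ completes the proof.
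\end{proof}

The entropies below are at most $n^3$ and the weights are at most $\exp(k^{O(1)})$. Events of probability $\exp(-n^{\Omega(1)})$ therefore have a negligible effect, and we often ignore them.

\begin{lemma}\label{lem:KL}
$\KL(G)\le H(P\mid G)-t\big(\log(n_0^kp^r)-r\phi(q/p)\big)+n^{2-\Omega(1)}$.
\end{lemma}

\begin{proof}
We may ignore the pairs outside $\cE$. Let $\mathsf h$ be the binary entropy function. The expected number of wasted pairs is at most $n^{2-\Omega(1)}$. So, up to errors of this size, $\KL(G)=|\cE|\mathsf h(p)-H(G)$ and $H(G\mid P)\ge(1-q)|\cE|\mathsf h(p')$. Up to the same error,~\eqref{eq:onestep} with $i=k$ gives
\[
H(P)\,\ge\,\sum_{b}\log(n_0^kh_{b-1}^r)\,=\,t\log n_0^k+|\cE|\int_0^q\log(1-y)\,dy .
\]
Now use $H(G)=H(P)+H(G\mid P)-H(P\mid G)$ together with
\[
(1-q)\mathsf h(p')-\mathsf h(p)+\int_0^q\log(1-y)\,dy=\int_0^q\log(p-y)\,dy=q\big(\log p-\phi(q/p)\big),
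\]
where the first equality may be checked by differentiating in $q$.
\end{proof}

\subsection{Counting cliques in the planted graph}

For a fixed set $\cS\subseteq[t]$, let $G^\cS$ be the graph $G$ with the edges of the blocks in $\cS$ deleted, and put $p_\cS:=p-\rho|\cS|$. In the layered version, let $j=\Omega(k)$ and let $\cT_j$ be the family of sets with one vertex in each of $V_1,\dots,V_j$. In the uniform version, let $j=k$ and let $\cT_j$ be the family of all $k$-sets. Define
\[
N_\cS:=n_0^j\,p_\cS^{\binom j2},\qquad\Delta_i:=t\,k^{4i(j-i)/j}\,n_0^{-i}\,p_\cS^{-\binom i2}.
\]
Note that $\log\Delta_i$ is convex in $i$, that $\Delta_3=n^{-1+o(1)}$ and that $\Delta_j=t/N_\cS$. We write $T\subseteq G$ to mean that $T$ is a clique of $G$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item Let $\omega_0=\omega_1=\omega_2=1$. For $3\le i\le j$, suppose that $1\le\omega_i\le\exp(k^{O(1)})$ and $\Delta_i\omega_i\le n^{-\Omega(1)}$. Then
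\[
\E\sum_{T\in\cT_j}\one[T\subseteq G^\cS]\prod_{b}\omega_{|T\cap K_b|}\,\le\,(1+n^{-\Omega(1)})N_\cS .
\]
\item In the layered version, let $W$ be a batch of $V_{j+1}$. Let $\cP$ consist of all routes, together with the entire process and the graph $G$ on the batches before $W$. With probability $1-\exp(-n^{\Omega(1)})$, all $T\in\cT_j$ and $u\in W$ satisfy
\[
\Pr\big(u\text{ is joined to all of $T$ in }G^\cS\mid\cP\big)\,\le\,(1+n^{-\Omega(1)})\,p_\cS^{\,j}\prod_{b:\,|T\cap K_b|\ge3}\big(1+\beta_{|T\cap K_b|}\big),
\]
where $\beta_i:=2w^{-1}p_\cS^{-i}(1-q)^{-(j-i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $T$, and also $u$ in (ii). Let $F$ be the set of pairs inside $T$ in (i), and the set of pairs from $u$ to $T$ in (ii). Let $\mathcal F_b$ be generated by the first $b$ steps, together with $\cP$ in (ii).

A \emph{pattern} consists of a set $\cD\subseteq[t]\setminus\cS$ and disjoint sets $F_d\subseteq F$, for $d\in\cD$, of size at least two. Let $\mathcal A$ be the event that $F\subseteq G^\cS$, that each block $d\in\cD$ uses exactly the pairs $F_d$ of $F$, and that every other block uses at most one pair of $F$. In (i), $F_d$ must consist of the pairs of an $i$-subset of $T$ with $i\ge3$. In (ii), it must consist of the $i=|T\cap K_d|$ pairs from $u$ to $T\cap K_d$. After a good time, the conditional probability that block $d$ uses $F_d$ is at most
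\[
\psi_d:=2\binom jin_0^{-i}h_{d-1}^{-\binom i2}\quad\text{in (i)},\qquad\psi_d:=\big((1-\xi)wh_{d-1}^{\,j}\big)^{-1}\quad\text{in (ii)}.
\]
We shall find an event $\mathcal G$ of probability $1-\exp(-n^{\Omega(1)})$, not depending on $T$, $u$ or the pattern, such that
\begin{equation}\label{eq:pattern}
\Pr(\mathcal A\cap\mathcal G\mid\mathcal F_0)\,\le\,(1+n^{-\Omega(1)})\,p_\cS^{|F|}\prod_{d\in\cD}\psi_d\,(h_{d-1}/p_\cS)^{|F_d|}.
\end{equation}
The lemma follows by summing over patterns. In (i), the weighted sum of the products is at most $\exp(2\sum_i\Delta_i\omega_i)$, because $\binom ji\le k^{2i(j-i)/j}$. In (ii), the factor of block $d$ is at most $\beta_i$. At most $k^2$ blocks meet $T$ in two vertices and $\beta_2\le n^{-c+o(1)}$, so these blocks may be absorbed into the error. By Markov's inequality, so may $\Pr(\mathcal G^c\mid\cP)$.

To prove~\eqref{eq:pattern}, for $e\in F$ define
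\[
y_b(e):=\frac{p-b\rho-\rho|\cS\cap(b,t]|}{1-b\rho},\qquad g_b(e):=\one[b\notin\cS]\qquad\text{if $e$ lies in no $F_d$,}
\]
\[
y_b(e):=\frac{1-(d-1)\rho}{1-b\rho},\qquad g_b(e):=0\qquad\text{if $e\in F_d$ and $b<d$.}
\]
The $y_b(e)$ are bounded away from zero. With $\bar\lambda_b:=\rho/(1-(b-1)\rho)$, they satisfy $y_{b-1}=(1-\bar\lambda_b)y_b+\bar\lambda_bg_b$. Put $\Pi_b:=0$ if, in the first $b$ steps, some pair of $F$ has been wasted without being used, or the blocks have used pairs in a way forbidden by $\mathcal A$. Otherwise let $\Pi_b$ be the product of $y_b(e)$ over the live $e\in F$. Since $y_t=p'$, we have $\Pi_t=\Pr(\mathcal A\mid\mathcal F_t)$. Also
\[
\Pi_0=(1+n^{-\Omega(1)})\,p_\cS^{|F|}\prod_{d\in\cD}(h_{d-1}/p_\cS)^{|F_d|}.
\]

For $d\in\cD$ we have $y_{d-1}(e)=1$ on $F_d$. So, after a good time, $\E[\Pi_d\mid\mathcal F_{d-1}]\le(1+n^{-1})\psi_d\Pi_{d-1}$. Now let $b\notin\cD$. Given $\mathcal F_{b-1}$, let $\eta'_b(e)$ be the probability that block $b$ uses $e$, and let $\eta''_b$ be the expected number of two-element subsets of $F$ which it uses. Waste can only decrease $\Pi_b$. With $e$ running over the live pairs of $F$, Bonferroni's inequality gives
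\begin{align*}
\E[\Pi_b\mid\mathcal F_{b-1}]&\le\Pi_{b-1}\Big(1+\eta_b''+\sum_e\eta'_b(e)\Big(\frac{g_b(e)}{y_b(e)}-1\Big)\Big)\prod_e\frac{y_b(e)}{y_{b-1}(e)}\\
&\le\Pi_{b-1}\exp\Big(\eta''_b+n^{-3}+\sum_e(\eta'_b(e)-\bar\lambda_b)\Big(\frac{g_b(e)}{y_b(e)}-1\Big)\Big).
\end{align*}
Dividing $\Pi_b$ by the accumulated factors, and stopping at the first bad time, we obtain a non-negative supermartingale. It therefore suffices to show that the exponents above sum to at most $n^{-\Omega(1)}$ on $\mathcal G$.

In (i), let $\mathcal G$ be the event that all times are good. Then $\eta'_b(e)=(1+O(k\xi))\bar\lambda_b$ and $\eta_b''\le n^{-3+o(1)}$, which is enough.

In (ii), $\eta'_b(e)$ is determined by the first $b-1$ steps, the route of block $b$ and its first $j$ vertices. After a good time it is at most $n^{-c+o(1)}$, and its expectation given only the first $b-1$ steps is $\eta_b(e)=(1+O(k\xi))\bar\lambda_b$. The sequence $g_b(e)/y_b(e)-1$ is one of two fixed bounded sequences. Apply Freedman's inequality to each of them, in the original filtration. Except with probability $\exp(-n^{\Omega(1)})$, all partial sums of $(\eta_b'(e)-\bar\lambda_b)(g_b(e)/y_b(e)-1)$, taken while $e$ is live, are at most $n^{-\Omega(1)}$ in absolute value, for every $e$. Let $\mathcal G$ be the event that this holds and that all times are good. Omitting the at most $k^2$ steps of $\cD$ changes the sums by at most $n^{-c+o(1)}$. Finally, $\eta_b''\le n^{-c+o(1)}$, and $\eta''_b=0$ unless $b$ is one of the at most $k^2$ blocks with $|T\cap K_b|\ge2$.
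\end{proof}

\section{Near-maximal cliques}\label{sec:near}

In this section we prove Proposition~\ref{prop:near}. We first pack slightly smaller cliques, of which there are many, and then extend them using fresh vertices.

Fix a small $\eps>0$, a constant $\ell\in\mathbb N$ with $\ell\log n\ge2D+\log n$, and then a sufficiently small constant $\delta>0$. Put
\[
j:=k-\ell,\qquad w:=\lfloor\delta nD/k\rfloor,\qquad t:=\lfloor4(1-\eps)pn^2D/k^4\rfloor .
\]
Set aside disjoint vertex sets $W_1,\dots,W_\ell$ of size $w$, with union $W$, and let $V'$ consist of the other $n'$ vertices. Let $G'$ be the uniform planted graph on $V'$ with $t$ blocks of size $j$. Here $q=O(1/k)$, so the assumptions of Section~\ref{sec:planted} hold.

Let $N':=\binom{n'}jp^{\binom j2}=n^{O(1)}$. We have $(n'/n)^k=e^{-O(\delta D)}$, $w\ge n/k$ and $\log k=o(D)$. It follows that
\begin{equation}\label{eq:params}
N'(wp^j)^\ell\ge n^2e^{(1-\eps/4)D}\qquad\text{and}\qquad\binom j2\frac qp\le2\Big(1-\frac{3\eps}4\Big)D .
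\end{equation}
Since $wp^j=n^{-1+o(1)}$, the choice of $\ell$ gives $N_\cS\ge n^{2+\ell-o(1)}e^{-2D}\ge n^{3-o(1)}$ for every $\cS$. Define
\[
a:=\log N'-\binom j2\phi(q/p)\qquad\text{and}\qquad\kappa:=e^a/(kt).
\]
Then~\eqref{eq:params} gives
\begin{equation}\label{eq:kappa}
\kappa(wp^j)^\ell\,\ge\,e^{\eps D/3}\,\ge\,k^3 .
\end{equation}
A random family $P$ is \emph{$\kappa$-spread} if $\Pr(S\subseteq P)\le\kappa^{-|S|}$ for every family $S$.

\begin{lemma}\label{lem:spread}
We have $\KL(G')\le n^{2-\Omega(1)}$. Moreover, with high probability $G'$ has a family $\cK$ of $j$-cliques, any two sharing $O(1)$ vertices, which supports a $\kappa$-spread random packing with the following properties. Its size is between $(1-2\eps)t$ and $t$, and each vertex lies in $O(tk/n)$ of its members.
\end{lemma}

\begin{lemma}\label{lem:extend}
Fix a graph on $V'$ with such a family and random packing. Add each pair meeting $W$ independently with probability $p$. With high probability the resulting graph has $\nu_k\ge(1-4\eps)t$.
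\end{lemma}

Adding these pairs does not change the relative entropy. As $\eps$ is arbitrary, Proposition~\ref{prop:near} follows from these two lemmas and Lemma~\ref{lem:marton}.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Reveal the planted blocks in an independent uniformly random order. Let $Q_i$ be the number of $j$-cliques of $G'$ which are edge-disjoint from the first $i$ blocks, and put $N_i:=\binom{n'}j(p-i\rho)^{\binom j2}$. By convexity, all the $\Delta$'s are at most $n^{-1+o(1)}$. So Lemma~\ref{lem:local}(i) gives $\E Q_i\le(1+n^{-\Omega(1)})N_i$. As $\sum_{i<t}\log N_i=ta+O(k^2)$, we obtain
\[
H(P\mid G')\,\le\,\sum_{i<t}\E\log Q_i\,\le\,ta+n^{2-\Omega(1)}.
\]
Lemma~\ref{lem:KL} now gives the bound on $\KL(G')$. Since $\KL(G')\ge0$, it also gives $H(P\mid G')\ge ta-n^{2-\Omega(1)}$.

Given $G'$, call a family $S$ \emph{popular} if $\Pr(S\subseteq P\mid G')\ge\kappa^{-|S|}/2$, where we regard $P$ as a set. There are at most $2\binom ts\kappa^s$ popular families of size $s$. Let $I\subseteq[t]$ index a largest popular subfamily of $P$. We describe $P$ by giving $I$, then the blocks indexed by $I$, and then the other blocks in the random order. For the last part we use $\log Q_i\le\log N_i+Q_i/N_i$ and the fact that the order is independent of $I$. This gives
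\[
H(P\mid G')\,\le\,\E|I|\log(t\kappa)+(t-\E|I|)a+O(t)\,=\,ta-\E|I|\log k+O(t).
\]
Comparing with the lower bound, we find that $\E|I|=O(t/\log k)$.

Let $L$ be a large constant, and let $\cK$ be the family of $j$-cliques of $G'$ which share fewer than $L$ vertices with every other $j$-clique. For $\cS=\emptyset$, both $\Delta_L/\Delta_j$ and $\Delta_{j-1}/\Delta_j$ are at most $n^{-1+o(1)}$. By convexity, we may apply Lemma~\ref{lem:local}(i) with $\omega_i=n^{1/2}N'/t$ for $L\le i<j$, and $\omega_i=1$ otherwise. So the expected number of $j$-cliques which meet some block in between $L$ and $j-1$ vertices is at most $2tn^{-1/2}$. Each such clique does this for at most $k^2$ blocks. Thus $\E|P\setminus\cK|=o(t)$. Also, if time $t$ is good then each vertex is in $O(qn)$ used pairs, and hence in $O(tk/n)$ blocks.

Let $\mathcal B$ be the event that all times are good, $|I|\le\eps t$ and $|P\setminus\cK|\le\eps t$. With high probability $G'$ satisfies $\Pr(\mathcal B\mid G')\ge1/2$. Fix such a $G'$, and let $P^*$ be distributed as $P\cap\cK$ given $G'$ and $\mathcal B$. If $|S|>\eps t$ and $\Pr(S\subseteq P^*)>0$, then $S$ is not popular, and so $\Pr(S\subseteq P^*)<\kappa^{-|S|}$. Hence a family $S_0$ which maximises $\kappa^{|S|}\Pr(S\subseteq P^*)$ has size at most $\eps t$. By maximality, $P^*\setminus S_0$ conditioned on $S_0\subseteq P^*$ is $\kappa$-spread, and it has the required properties.
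\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Let $P$ now denote the spread packing. For each $T\in P$ and $i\le\ell$, choose $u_i(T)\in W_i$ independently and uniformly. We say that $T$ \emph{needs} the pairs of $T\cup\{u_1(T),\dots,u_\ell(T)\}$ which meet $W$. Let $F$ be the set of needed pairs, and let $\sigma$ denote the whole outcome.

For $v\in V'$ put $\theta_v:=\deg_P(v)/w$. Then $\theta_v\le\theta$ for a fixed $\theta=O(k^{-2})$, and also $t/w^2=O(k^{-2})$. Put $s:=1/p-1$ and $\Lambda:=e^{2s\theta}/p=1+s+O(k^{-2})$. For $T\in\cK$ and $u\in W_i$, let
\[
Z(T,u):=\sum_{T'\in P\setminus\{T\}}|T\cap T'|\,\one[u_i(T')=u].
\]
Call $\sigma$ \emph{typical} if the following hold.
\begin{enumerate}[(a)]
\item At most $t/\sqrt k$ times does a member of $P$ need a pair which another member also needs.
\item Each $u\in W$ is chosen at most $2t/w$ times.
\item For all $T\in\cK$ and $i\le\ell$, we have $\frac1w\sum_{u\in W_i}\Lambda^{2Z(T,u)}\le2$ and
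\[
\frac1w\sum_{u\in W_i}\Lambda^{Z(T,u)}\,\le\,1+s\sum_{v\in T}\theta_v+O(k^{-2}).
\]
\end{enumerate}
We claim that $\sigma$ is typical with high probability, for each fixed $P$. The count in (a) has mean $O(t/k)$, and (b) follows from Chernoff's inequality. For (c), note that at most $k^2$ members of $P\setminus\{T\}$ meet $T$ in more than one vertex, and that they meet it in $O(1)$ vertices. As $\sum_{v\in T}\theta_v=O(1/k)$, for bounded $y\ge1$ we have
\[
\E y^{Z(T,u)}=\prod_{T'\in P\setminus\{T\}}\Big(1+\frac{y^{|T\cap T'|}-1}w\Big)\le1+(y-1)\sum_{v\in T}\theta_v+O(k^{-2}).
\]
The same product is $O(1)$ when $y$ is a small constant power of $k$. Since $|\cK|=n^{O(1)}$, Markov's inequality and a union bound show that, with high probability, $\Lambda^{2Z(T,u)}\le n^{1/4}$ for all $T$ and $u$. Cap the terms in (c) at $n^{1/4}$. Each sum then depends on at most $kn$ independent choices, each of which affects it by at most $2n^{1/4}$. By the bounded differences inequality it is within $w/k^2$ of its mean, except with probability $\exp(-n^{1/2-o(1)})$. This proves the claim.

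We now use a weighted second moment. For a pair $e$ meeting $W$, let $X_e$ indicate that $e$ is an edge. Put $\theta_e:=\theta_v$ if $e$ joins $v\in V'$ to $W$, and $\theta_e:=0$ if $e\subseteq W$. Let $a_e:=1$ for $e\in F$ and $a_e:=-\theta_e$ otherwise, and define
\[
Y_\sigma:=\prod_e\Big(1+a_e\frac{X_e-p}p\Big).
\]
Then $\E Y_\sigma=1$, and $Y_\sigma=0$ unless all pairs of $F$ are edges. Let $Y$ be the average of $Y_\sigma$ over $\sigma$, conditioned on $\sigma$ being typical.

Let $\sigma$ and $\sigma'$ be typical, and put $\Theta:=\sum_e\theta_e\theta'_e=\ell\sum_v\theta_v\deg_{P'}(v)$. By (a), both $\sum_{e\in F}\theta'_e$ and $\sum_{e\in F'}\theta_e$ are at least $\Theta-\theta t$. Hence $\sum_{e\notin F\cap F'}a_ea_e'\le-\Theta+2\theta t+2\theta|F\cap F'|$, and so
\begin{equation}\label{eq:pair}
\E Y_\sigma Y_{\sigma'}=\prod_e(1+sa_ea'_e)\le\Lambda^{|F\cap F'|}\exp\big(-s\Theta+O(t/k^2)\big).
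\end{equation}
Fix a typical $\sigma$. We average the right side over $\sigma'$, dropping the conditioning at the cost of a factor of $2$. For fixed $P'$ we bound $|F\cap F'|$ by $\sum_{T\in P'}O_T$, where $O_T$ counts the pairs of $F$ which $T$ needs in $\sigma'$. The $O_T$ are independent.

Suppose that $T\in P'\setminus P$ chooses $u_1,\dots,u_\ell$. Then $O_T$ is at most $\sum_iZ(T,u_i)$ plus the number of pairs $u_iu_{i'}$ in $F$. By (b), the graph $F[W]$ has maximum degree $O(w/k^2)$. Using $xy\le(x^2+y^2)/2$ and the first bound in (c), we see that choices with some $u_iu_{i'}\in F$ contribute $O(k^{-2})$ to $\E\Lambda^{O_T}$. So the second bound in (c) gives
\[
\E\Lambda^{O_T}\,\le\,\exp\Big(s\ell\sum_{v\in T}\theta_v+O(k^{-2})\Big).
\]
If $T\in P'\cap P$, we must also allow for $u_i=u_i(T)$. This gives $\E\Lambda^{O_T}\le\Lambda^{\ell^2}(2+\Lambda^j/w)^\ell=:\beta$, where $\beta=O((wp^j)^{-\ell})$. Multiplying over $T\in P'$, the term $s\Theta$ cancels. The average of~\eqref{eq:pair} is therefore at most $\exp(O(t/k^2))$ times
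\[
\E\,\beta^{|P\cap P'|}\,\le\,\sum_{S\subseteq P}\beta^{|S|}\Pr(S\subseteq P')\,\le\,(1+\beta/\kappa)^t .
\]
By~\eqref{eq:kappa}, we conclude that $\E Y^2\le\exp(O(t/k^2))$. Hence $\Pr(Y\ne0)\ge\exp(-O(t/k^2))$.

Let $X$ be the largest number of edge-disjoint $k$-cliques with $\ell$ vertices in $W$. If $Y\neq0$, then $X\ge(1-3\eps)t$ by (a). Each such clique is certified by at most $\ell k$ of the random pairs. So Lemma~\ref{lem:tal} gives $\Pr(X\le(1-4\eps)t)\le\exp(-\Omega(t/k)+O(t/k^2))=o(1)$.
\end{proof}

\section{Smaller cliques}\label{sec:far}

In this section we prove Proposition~\ref{prop:far}, using the layered model with $t:=\lfloor xpn_0^2\rfloor\sim xpM/r$. Decreasing $x$ negligibly, we may assume that $q=xp$. By Lemma~\ref{lem:KL}, our task is to bound $H(P\mid G)$.

We show the graph to an observer one batch at a time. At first the observer is told all of the blocks, and as the graph grows they are gradually concealed. A block that the observer can identify makes the next batch more predictable, but it also adds less entropy than expected when it is concealed. We choose the rate of concealment so that the second effect pays for the first.

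Let $0\le j<k$ and $0\le g\le R$, or let $(j,g)=(k,0)$. Let $U$ consist of the first $j$ layers and the first $g$ batches of $V_{j+1}$. Let $\cM$ be a set of \emph{marked} batches outside $U$. A block is \emph{public} if its route meets $\cM$, and \emph{hidden} otherwise. The \emph{observation} $\mathcal O$ consists of $G[U]$, the parts of all routes in the layers after $V_j$, and the sets $K_b\cap U$ for the public blocks. Define
\[
\Psi(j,g,\cM):=H\big((K_b\cap U)_{b\le t}\mid\mathcal O\big).
\]

We compare this with its first moment prediction. Let $m$ be the number of marked batches in $V_{j+1}$, and let $\alpha$ be the probability that a route avoids the marks in the layers after $V_{j+1}$. Then $\alpha':=(1-m/R)\alpha$ is the probability that a block is hidden. For $y\in[0,1]$, put
\[
z(y):=-\log(p-q+yq),\qquad\bar z(y):=\int_0^1z(\tau y)\,d\tau ,
\]
so that $\bar z(1)=\log(1/p)+\phi(x)$. Define
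\[
\Psi^*(j,g,\cM):=t\alpha'\Big(j\log n_0-\binom j2\bar z(\alpha')\Big)+\frac{gt\alpha}R\big(\log w-j\bar z(\alpha)\big),\qquad f:=\Psi-\Psi^* .
\]
Lemma~\ref{lem:KL} says that $\KL(G)\le f(k,0,\emptyset)+n^{2-\Omega(1)}$. Passing from $(j,R)$ to $(j+1,0)$ only forgets the batches of $V_{j+1}$ taken by the hidden blocks. This increases $\Psi$ by at most $t\alpha\log R$, and increases $\Psi^*$ by exactly this amount. Thus
\begin{equation}\label{eq:forget}
f(j+1,0,\cM)\,\le\,f(j,R,\cM).
\end{equation}

The first of our two lemmas deals with a single batch.

\begin{lemma}\label{lem:batch}
Let $j=\Omega(k)$ and $g<R$. Let $W$ be the first batch after $U$, and let $\cM$ be a set of batches after $W$. Suppose that $\pi\colon[0,1]\to[k^{-2},1]$ has integral $\bar\pi$ and that, for all $\tau\in[0,1]$,
\begin{equation}\label{eq:cond}
\frac{1}{\pi(\tau)}\log\Big(1+\frac3we^{jz((1-\tau)\alpha)}\Big)\,\le\,j\log n_0-\binom j2z\Big(\alpha'-\frac{\tau\alpha}R\Big)-3\log n .
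\end{equation}
Then
\[
f(j,g+1,\cM)\le(1-\bar\pi)f(j,g,\cM)+\bar\pi f(j,g,\cM\cup\{W\})+\frac tR\Big(L_m-L_{m+1}+O\Big(\frac{k^2}R\Big)\Big).
\]
Here $O(k^2)=L_0\ge L_1\ge\dots\ge L_{R-g}\ge0$ depend only on $j$, $g$ and the marks in the layers after $V_{j+1}$. If $\pi\equiv1$, then $L_m-L_{m+1}$ may be omitted.
\end{lemma}

The second provides the rates of concealment.

\begin{lemma}\label{lem:schedule}
There are $i_0=\Omega(k)$ and numbers $\pi_{i_0}=1$ and $\pi_i\in[k^{-2},1/2]$, for $i_0<i\le k$, with the following property. Let $j+1\ge i_0$. Suppose that each layer $V_i$ with $i>j+1$ has $(\pi_i\pm k^{-5})R$ marks, and that $m\le(\pi_{j+1}+k^{-5})R$. Then~\eqref{eq:cond} holds for some $\pi\colon[0,1]\to[k^{-2},1]$ with integral $\pi_{j+1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:far}, assuming Lemmas~\ref{lem:batch} and~\ref{lem:schedule}]
For $i\ge i_0$, mark each batch of $V_i$ independently with probability $\pi_i$. Let $F(j,g)$ be the expectation of $f(j,g,\cM)$, where $\cM$ is the set of marks outside $U$. At $(i_0-1,0)$ every block is public, so $F(i_0-1,0)=0$.

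The hypothesis of Lemma~\ref{lem:schedule} fails with probability at most $\exp(-k^{19})$, which is negligible as $|f|\le n^3$. If $j+1>i_0$, then $m$ is binomial with parameters $R-g-1$ and $\pi_{j+1}$, and so takes each value with probability $O(k/\sqrt{R-g})$. Since the differences $L_m-L_{m+1}$ are non-negative and sum to $O(k^2)$, we have $\E[L_m-L_{m+1}]=O(k^3/\sqrt{R-g})$. The batch $W$ is marked with probability $\pi_{j+1}$, independently of the later ones. Averaging Lemma~\ref{lem:batch}, we therefore obtain
\[
F(j,g+1)\,\le\,F(j,g)+O\Big(\frac{tk^3}{R\sqrt{R-g}}\Big)
\]
for all $j+1\ge i_0$. Summing, and using~\eqref{eq:forget}, gives $F(k,0)\le O(tk^4/\sqrt R)$. Hence $\KL(G)=O(t/k^{11})$, and Lemma~\ref{lem:marton} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:batch}]
We use the subscripts $0$, $1$ and $2$ for the values of $\Psi$, $\Psi^*$ and $f$ at $(j,g,\cM)$, $(j,g,\cM\cup\{W\})$ and $(j,g+1,\cM)$ respectively. The notation $U$ and $\mathcal O$ refers to the first of these.

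Let $\cQ$ be the set of hidden blocks routed through $W$. Each block lies in $\cQ$ with probability $\alpha/R$, which we may assume to be positive. For $b\in\cQ$, let $T_b:=K_b\cap U\in\cT_j$, and let $u_b$ be the vertex of $K_b$ in $W$. Give all blocks independent uniform keys $\tau_b\in[0,1]$, and order $\cQ$ by the keys. Let $\mu_b$ be the law of $T_b$ given $\mathcal O$, the keys and the sets $T_{b'}$ for earlier $b'\in\cQ$. Write $\E_\tau$ for expectation when $b$ is uniformly random, conditioned on $b\in\cQ$ and $\tau_b=\tau$. Put
\begin{gather*}
L(\tau):=\E_\tau\log\frac1{\mu_b(T_b)},\qquad L^*(\tau):=j\log n_0-\binom j2z\Big(\alpha'-\frac{\tau\alpha}R\Big),\\
B(\tau):=\log w-jz((1-\tau)\alpha).
\end{gather*}
The chain rule, and the fact that $y\bar z(y)$ has derivative $z(y)$, give
\begin{equation}\label{eq:diffs}
\Psi_0-\Psi_1=\frac{t\alpha}R\int_0^1L,\qquad\Psi^*_0-\Psi^*_1=\frac{t\alpha}R\int_0^1L^*,\qquad\Psi_2^*-\Psi_0^*=\frac{t\alpha}R\int_0^1B .
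\end{equation}

To bound $\Psi_2$ we reveal the pairs $(T_b,u_b)$ in order, after which the remaining entropy is at most $\Psi_1$. When $b$ is reached we know $G^\cS[U\cup W]$, where $\cS$ consists of the public blocks and the earlier members of $\cQ$. The set $T_b\cup\{u_b\}$ is a clique of this graph. Write $\pi=\pi(\tau_b)$, and apply Gibbs' inequality with the distribution on such cliques proportional to $\mu_b(T)^{1-\pi}$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:code}
\Psi_2\,\le\,\Psi_1+\frac{t\alpha}R\int_0^1\big((1-\pi(\tau))L(\tau)+\log\E_\tau Z\big)\,d\tau ,
\end{equation}
where
\[
Z:=\sum_{T\in\cT_j}\sum_{u\in W}\mu_b(T)^{1-\pi}\,\one[T\cup\{u\}\subseteq G^\cS].
\]

Let $\cS'$ be the set of blocks which have a key below $\tau$, or a marked batch in a layer after $V_{j+1}$. Then $\cS$ and $\cS'$ contain the same blocks routed through $W$. The set $\cS$ is independent of the process on the first $j$ layers, and $\cS'$ is independent of the process on the first $j+1$ layers. So we may treat $\cS$ as fixed in Lemma~\ref{lem:local}(i), and $\cS'$ as fixed in Lemma~\ref{lem:local}(ii). The conditioning on the route of $b$ in $V_{j+1}$ only multiplies the exceptional probability in (ii) by $R$. By Chernoff's inequality we may assume that
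\[
p_\cS=e^{-z(\alpha'-\tau\alpha/R)}\pm n^{-1/2}\qquad\text{and}\qquad p_{\cS'}=e^{-z((1-\tau)\alpha)}\pm n^{-1/2}.
\]
Let $\Omega(T)$ be the product in Lemma~\ref{lem:local}(ii) for $\cS'$. Both $\mu_b$ and $G^\cS[U]$ are determined by $\cP$ and the keys. So Lemma~\ref{lem:local}(ii), H\"older's inequality and $\sum_T\mu_b(T)\le1$ give
\begin{align*}
\E_\tau Z&\le(1+n^{-\Omega(1)})\,e^{B(\tau)}\,\E_\tau\sum_{T}\mu_b(T)^{1-\pi}\,\one[T\subseteq G^\cS]\,\Omega(T)\\
&\le(1+n^{-\Omega(1)})\,e^{B(\tau)}\Big(\E_\tau\sum_T\one[T\subseteq G^\cS]\,\Omega(T)^{1/\pi}\Big)^{\pi}.
\end{align*}
We now apply Lemma~\ref{lem:local}(i) with $\omega_i=(1+\beta_i)^{1/\pi}$. As $\log\beta_i$ is affine in $i$, the function $\log(\Delta_i\omega_i)$ is convex, so it suffices to check $i=3$ and $i=j$. We have $\Delta_3\omega_3=n^{-1+o(1)}$, because $\beta_3\le n^{-c+o(1)}$. We have $\Delta_j\omega_j\le n^{-1+o(1)}$ by~\eqref{eq:cond}. It follows that
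\[
\log\E_\tau Z\,\le\,B(\tau)+\pi(\tau)L^*(\tau)+n^{-\Omega(1)}.
\]
Combining this with~\eqref{eq:diffs} and~\eqref{eq:code}, we obtain
\[
f_2-f_0\le\frac{t\alpha}R\Big(\int_0^1\pi\,(L^*-L)+n^{-\Omega(1)}\Big),\qquad f_1-f_0=\frac{t\alpha}R\int_0^1(L^*-L).
\]
This proves the lemma if $\pi\equiv1$. In general, replacing $\pi(\tau)$ by $\bar\pi$ changes the first integral by at most the oscillation of $L^*-L$. The function $L^*$ varies by $O(k^2/R)$, and $L$ is non-increasing, so it remains to identify $L(0)-L(1)$.

For $0\le i\le R-g$, let $L_i$ be the entropy of $T_b$, for a uniformly random $b$ conditioned to lie in $\cQ$, given the following: $b$, the graph $G[U]$, the routes in the layers after $V_j$, and the sets $K_{b'}\cap U$ for all blocks $b'\ne b$ which meet a mark after $V_{j+1}$ or one of $i$ fixed batches of $V_{j+1}\setminus U$. The choices of the blocks among the batches of $V_{j+1}\setminus U$ are uniform, and independent of everything on $U$. So it does not matter which $i$ batches are fixed. Hence $L_i$ is non-increasing in $i$, $L(0)=L_m$ and $L(1)=L_{m+1}$. Finally, $L_0\le k\log n=O(k^2)$.
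\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Write $\phi=\phi(x)=\Theta(x)$. We have $z'=-\Theta(x)$ and $z''=O(x^2)$ on $[0,1]$, and the same holds for $\bar z$. Moreover,
\begin{equation}\label{eq:gap}
-y\bar z'(y)=\bar z(y)-z(y)=\phi\Big(\frac{yq}{p-q+yq}\Big)\le\phi\le\log(1/p)\le z(y).
\end{equation}
Let $\delta>0$ be a sufficiently small constant. Define $1=\alpha_k>\alpha_{k-1}>\cdots$ by
\[
i\,\bar z(\alpha_i)=k\,\bar z(1),
\]
stopping at the first index $i_0$ with $\alpha_{i_0}\le\delta$. Since $\bar z=\Theta(1)$, all these indices are $\Omega(k)$. As $\bar z(\alpha_{i-1})-\bar z(\alpha_i)=\bar z(\alpha_i)/(i-1)$, the gaps $\alpha_i-\alpha_{i-1}$ are $\Theta(1/kx)=o(1)$, and so $i_0$ is well defined. For $i>i_0$ put $\pi_i:=1-\alpha_{i-1}/\alpha_i$. Writing $z_i=z(\alpha_i)$ and $\bar z_i=\bar z(\alpha_i)$, we see from~\eqref{eq:gap} that
\begin{equation}\label{eq:pi}
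\pi_i=(1+o(1))\frac{\bar z_i}{i(\bar z_i-z_i)}=\Theta\Big(\frac1{kx}\Big).
\end{equation}
Next, $(1+\eps)r\phi\le D\le k\log n_0-r\log(1/p)+O(k)$ and $k\phi\to\infty$. Therefore
\begin{equation}\label{eq:n0}
\log n_0\,\ge\,\frac k2\Big(\bar z(1)+\frac{\eps\phi}2\Big)\,\ge\,\frac i2\Big(\bar z_i+\frac{\eps\phi}2\Big).
\end{equation}

Now let $i=j+1$. The assumption on the marks gives $\alpha=\alpha_i+O(k^{-4})$. Suppose first that $i>i_0$. Then $\alpha'-\tau\alpha/R\ge\alpha_{i-1}-O(k^{-4})$, so the value of $z$ at this point is at most $z_i+O(1/k)$. By~\eqref{eq:n0} and~\eqref{eq:gap}, the right side of~\eqref{eq:cond} is at least
\[
\frac{i^2}2\Big(\bar z_i-z_i+\frac{\eps\phi}2\Big)-O(k)\,\ge\,\Big(1+\frac\eps3\Big)\frac{i^2}2(\bar z_i-z_i).
\]
By~\eqref{eq:gap} we also have $2z((1-\tau)\alpha_i)\ge2z_i\ge\bar z_i$. Together with~\eqref{eq:n0} and $\log w=\log n_0-O(\log k)$, this shows that the logarithm on the left side of~\eqref{eq:cond} is at most $\frac i2\big(2z((1-\tau)\alpha_i)-(1-\delta)\bar z_i\big)$. We take
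\[
\pi(\tau):=\pi_i\cdot\frac{2z((1-\tau)\alpha_i)-(1-\delta)\bar z_i}{(1+\delta)\bar z_i}.
\]
This has integral $\pi_i$, and its values are $\Theta(1/kx)$, so they lie in $[k^{-2},1]$. By~\eqref{eq:pi}, the left side of~\eqref{eq:cond} is at most $(1+\delta+o(1))\frac{i^2}2(\bar z_i-z_i)$. So~\eqref{eq:cond} holds provided $\delta<\eps/3$.

If $i=i_0$, take $\pi\equiv1$. The left side of~\eqref{eq:cond} is then $O(k)$. Since $z(0)-\bar z_i=O(\delta x)\le\eps\phi/4$, it follows from~\eqref{eq:n0} that the right side is at least $\eps\phi i^2/8-O(k)\gg k$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We deduce Theorem~\ref{thm:count} from a weighted bound on matchings in nearly disjoint hypergraphs. Let $g(y):=-\log(1-y)-y\ge0$.

\begin{lemma}\label{lem:match}
Let $(A_i)_{i\in I}$ be subsets of a finite set $U$, each of size at most $k$, with $|A_i\cap A_{i'}|\le1$ for $i\neq i'$. Let $0<w_i\le\delta/k$, where $\delta\le1/30$. Let $Z$ be the sum of $\prod_{i\in J}w_i$ over all $J\subseteq I$ for which the sets $(A_i)_{i\in J}$ are pairwise disjoint. Then, for every $y\in[0,1)$,
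\[
\log Z\,\le\,(1+3\delta)\sum_{i\in I}w_i(1-y)^{|A_i|}+|U|\,g(y).
\]
\end{lemma}

\begin{proof}
We use induction on $|I|$, the cases $I=\emptyset$ and $U=\emptyset$ being clear. We may assume that $y$ minimises the right side, whose value we call $\Phi$. Put $a_i:=(1+3\delta)w_i(1-y)^{|A_i|}$ and $d_u:=\sum_{i:u\in A_i}a_i$. The derivative of the right side is $(|U|y-\sum_ia_i|A_i|)/(1-y)$. This is non-positive at $0$, so it vanishes at the minimum. Thus $\sum_ud_u=\sum_ia_i|A_i|=|U|y$, and the Cauchy--Schwarz inequality gives
\[
\sum_ia_i\sum_{u\in A_i}d_u=\sum_ud_u^2\ge|U|y^2=y\sum_ia_i|A_i|.
\]
Choose $i$ with $\sum_{u\in A_i}d_u\ge y|A_i|$.

By induction, the sets $J$ avoiding $i$ contribute at most $e^{\Phi-a_i}$ to $Z$. For the sets containing $i$, delete $A_i$ from $U$, and delete $i$ and all sets meeting $A_i$ from the family. The other deleted sets each meet $A_i$ exactly once, so the deleted indices have total $a$-weight at least $y|A_i|-ka_i$. By induction, these sets $J$ contribute at most
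\[
w_i\exp\big(\Phi-y|A_i|+ka_i-|A_i|g(y)\big)=e^\Phi\,\frac{a_ie^{ka_i}}{1+3\delta}\le e^\Phi a_i\Big(1-\frac{a_i}2\Big),
\]
where we used $ka_i\le1.1\delta$. Since $e^{-a}+a(1-a/2)\le1$ for $a\ge0$, we have $Z\le e^\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We build $(K_1,\dots,K_t)$ by deciding, for $v=1,\dots,n$ in turn, which cliques contain $v$. The sets $A_b=K_b\cap[v-1]$ pairwise share at most one vertex, and those which receive $v$ must be pairwise disjoint. Give weight $w_b:=(k/n)(1-q)^{-|A_b|}\le\delta/k$ to the decision to add $v$ to $K_b$. By Lemma~\ref{lem:match} with $y=q$, the options at $v$ have total weight at most $\exp((1+3\delta)tk/n+(v-1)g(q))$, whatever happened before. Every complete sequence has weight $(k/n)^{kt}(1-q)^{-tr}$. So the number of sequences is at most
\[
(n/k)^{kt}(1-q)^{tr}\exp\big((1+3\delta)kt+Mg(q)\big).
\]
Finally, $tr=qM$ and $q\log(1-q)+g(q)=-q\phi(q)$.
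\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
As in~\cite{GM}, we apply the first moment method in $G(n,m)$. Let $m:=\lceil pM+n^{3/2}\rceil$ and $t:=\lceil xm/r\rceil$. With high probability $G(n,p)$ has at most $m$ edges. By monotonicity, it suffices to show that $G(n,m)$ is unlikely to contain $t$ edge-disjoint $k$-cliques. We may assume that $tr\le m$.

Here $q=tr/M=xp+O(n^{-1/2})$, so~\eqref{eq:dense} gives $\delta\le n^{-c+o(1)}$ in Theorem~\ref{thm:count}. A given packing lies in $G(n,m)$ with probability
\[
\prod_{i<tr}\frac{m-i}{M-i}\,\le\,p^{tr}\exp\big(tr\phi(q)-tr\phi(x)+o(t)\big).
\]
We have $(en/k)^kp^r=O(\sqrt k)\,n^2e^D$ and $t!\ge(t/e)^t$, and also $t\ge n^2/k^4$. By Theorem~\ref{thm:count}, the expected number of packings of size $t$ is therefore at most
\[
\exp\big(t(D-r\phi(x)+O(\log k))\big)\,\le\,\exp(-\eps tD/2)\,=\,o(1).\qedhere
\]
\end{proof}

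\end{document}
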